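# Optimal adaptation under the single-index constraint in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider single-index regression with an unknown index vector and a link function of unknown, inhomogeneous smoothness. We prove the local oracle inequality of Lepski and Serdyukova in every dimension, for an unknown design density without smoothness and for noise with finite variance. For each $L_r$ loss, $1\le r<\infty$, we construct an estimator that attains the exact minimax rate over the whole scale of bounded Nikol'skii classes. The rate conjectured by these authors is confirmed in the dense zone and disproved on the critical line.

## 1. Introduction

This paper concerns regression functions that depend on their argument through one unknown linear form. We strengthen the oracle inequalities of Lepski and Serdyukova (2014), referred to as LS, and derive exact adaptive rates from them.

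**Model and setup.** The data are independent copies $(X_i,Y_i)$, $i\le n$, of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$, $d\ge2$, with
$$Y=F(X)+\varepsilon,\qquad F(x)=f(\theta^\top x).$$
Both $\theta\in\mathbb S^{d-1}$ and $f$ are unknown. Put $T=[-1/2,1/2]^d$ and $D=[-1,1]^d$, and let $\|\cdot\|_r$ be the norm of $L_r(T)$. For fixed $r\in[1,\infty)$ the pointwise and global risks are
$$\mathcal R_{r,t}(\widehat F,F)=\big(\mathbb E|\widehat F(t)-F(t)|^r\big)^{1/r},\quad t\in T,\qquad \mathcal R_r(\widehat F,F)=\mathbb E\|\widehat F-F\|_r .$$

### Main assumptions

**Assumption 1.** On $\{X\in D\}$ we have $\mathbb E[\varepsilon|X]=0$ and $\mathbb E[\varepsilon^2|X]\le\sigma^2$.

**Assumption 2.** On $D$ the law of $X$ has a density $g$ with $0<\underline g\le g\le\bar g<\infty$.

**Assumption 3.** The link $f$ is Borel and $|f|\le M$.

Our main procedures use $\sigma$ and $M$, but none of $g,\underline g,\bar g$. Section 4 shows that $M$ need not be known if $f$ is Hölder continuous, and that $\bar g$ may be infinite if $g$ is known. The setting of LS is therefore covered.

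The letters $c,C$ denote positive constants depending only on $d,r,\sigma,M,\underline g,\bar g$, the kernel and, where relevant, the parameters of the functional class. All statements are for $n\ge n_0$, where $n_0$ depends on the same quantities. We write $\delta_n=n^{-1}\ln n$.

### Objectives

The main result of LS is a local oracle inequality for $d=2$, a known design density, symmetric noise with Weibull-type tails and a Hölder link. By integrating it, they obtain rates over Nikol'skii classes with smoothness $\beta$ and norm index $p$, where $\beta p>1$. These rates are optimal for $r>(2\beta+1)p$. Otherwise they exceed the known lower bound by a power of $\ln n$, and LS conjecture that the lower bound is the true rate.

LS leave open both the case $d>2$ and the existence of an optimally adaptive estimator. When $g$ is unknown, they need a uniformly consistent estimator of $g$, whose error is added to the risk. Serdyukova (2026) still records attainment of the pointwise lower bound only for $d=2$.

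We prove the following.

1. The local oracle inequality holds for every $d$ under Assumptions 1–3, with no additional term for the unknown design (Theorem 1).
2. For each $r$, one estimator is minimax up to constants on all bounded Nikol'skii classes whose smoothness does not exceed the order of the kernel. No relation between $\beta$, $p$ and $r$ is required (Theorems 4 and 5).
3. The conjecture of LS is true for $r<(2\beta+1)p$. On the critical line $r=(2\beta+1)p$ it is false for noninteger $\beta$ and true for integer $\beta$.
4. The maximal function in the oracle bound can be dropped when $g$ is known, but not when $g$ is unknown (Theorems 6 and 7).

### Remarks

Logarithm-free rates under the single-index constraint were known for quadratic loss and Hölder links (Gaïffas and Lecué 2007); see also Baraud and Birgé (2014). Goldenshluger and Lepski (2008, 2009) treat Hölder links in the white noise model in any dimension. Without a structural constraint, logarithm-free adaptation to inhomogeneous smoothness is due to Juditsky (1997) and, for anisotropic classes, Lepski (2015).

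Several of our tools are borrowed:

- medians of means (Nemirovski and Yudin 1983) and the smoother of Gasser and Müller (1979);
- minimum distance selection (Yatracos 1985; Devroye and Lugosi 2001) and its $L_r$ version (Goldenshluger 2009);
- local bandwidth choice (Lepski, Mammen and Spokoiny 1997; Goldenshluger and Nemirovski 1997), with level-dependent thresholds (Delyon and Juditsky 1996; Kerkyacharian, Lepski and Picard 2001).

Lower bounds that use many scales on a critical line appear, for sequence models, in Donoho, Johnstone, Kerkyacharian and Picard (1997) and in Johnstone and Paul (2014). The exponent we find for $\beta p\le1$ occurs for densities in Goldenshluger and Lepski (2014). Perturbing the design together with the regression function, as in Theorem 7, follows Robins et al. (2009).

Two further ideas drive the proofs. One is a kernel with the same prescribed marginal in two different directions (Lemma 3), which replaces the planar matrices of LS. The other is to confine candidate estimators to a narrow band around the locally adaptive one, which makes the cost of selection in $L_r$ negligible.

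Our global estimator depends on $r$ and differs from the pointwise one. We do not address computational efficiency or multi-index models.

### Organization of the paper

Section 2 describes the procedures and states the oracle inequalities and adaptive rates. Section 3 contains their proofs. Section 4 examines what is gained by knowing the design density.

## 2. Main results

### 2.1. Oracle approach

**Assumption 4.** The kernel $K$ is symmetric, Lipschitz, supported in $[-1/2,1/2]$, and $\int K=1$.

Write $K_h=h^{-1}K(\cdot/h)$. A number is called dyadic if it equals $2^{-j}$ for an integer $j\ge 0$. Let $\mathcal H$ be the set of dyadic numbers in $[1/n,1/16]$, and put $s(h)=\sqrt{\delta_n/h}$.

#### 2.1.1. Oracle risks

Define
$$\Delta(h,z)=\sup_{\text{dyadic }\delta\le h}|K_\delta*f(z)-f(z)|,\qquad \Delta^*(h,z)=\Delta(h,z)\vee\sup_{a>0}\frac1{2a}\int_{z-a}^{z+a}\Delta(h,u)\,du .$$
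For $t\in T$ and $\eta\in\mathcal H$, set
$$A(t)=\min_{h\in\mathcal H}\{\Delta^*(h,\theta^\top t)+s(h)\},\qquad A_\eta(t)=\min_{h\in\mathcal H,\,h\le\eta}\Big\{\Delta^*(h,\theta^\top t)+\sqrt{\frac{\ln(e\eta/h)}{nh}}\Big\}.$$

The bound of LS is of order $s(h^*)$. Their oracle bandwidth $h^*\gg1/n$ is the largest $h\le1$ at which $\Delta^*(h,\theta^\top t)\le\|K\|_\infty s(h)$, with $\Delta$ defined by a supremum over all $\delta\le h$. Taking $h\in\mathcal H$ between $h^*/32$ and $h^*/16$ gives $A(t)\le Cs(h^*)$.

#### 2.1.2. Selection rules

Divide the sample into three parts of size $n'=\lfloor n/3\rfloor$. Put
$$k=\lceil(12d+r+4)\log_2n\rceil,\qquad m=\lfloor n'/k\rfloor\asymp1/\delta_n .$$
The *median-of-means estimate* of an expectation, computed from one part, is the median of $k$ averages over disjoint blocks of size $m$. Let $\mathcal N$ be an $n^{-4}$-net of $\mathbb S^{d-1}$ with at most $Cn^{4(d-1)}$ points. Ties are broken by a fixed ordering.

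*Ridge estimators.* Let $\nu\in\mathcal N$, $h\in\mathcal H$ and $1\le l\le n'$. Split the first part into $l$ blocks of size $\lfloor n'/l\rfloor$. In a given block, consider the points $X_i\in D$ with $\nu^\top X_i\in[w,w+h]$. Let $\mathcal Y(w)$ be the response of the one with the smallest projection, and let $\mathcal Y(w)=0$ if there is none.

Let $f_{\nu,h,l}(u)$ be the median over the blocks of $K_h*\mathcal Y(u)$, truncated to $[-M,M]$. Put $G_{\nu,h,l}(x)=f_{\nu,h,l}(\nu^\top x)$.

*Local selection.* Fix $t\in T$. The slab of direction $\nu$ and width $\eta\le1/4$ is
$$S(\nu,\eta)=\{x:|x|\le1/4,\ |\nu^\top x|\le\eta\}.$$
Its volume is of order $\eta$. Let $\mathcal S_t$ consist of the sets $t+S(\nu,\eta)$ with $\nu\in\mathcal N$ and dyadic $\eta\in[1/n,1/4]$. For $a=(\nu_a,h_a)\in\mathcal N\times\mathcal H$, write
$$G_a=G_{\nu_a,h_a,k},\qquad V_a(\eta)=K_\eta*f_{\nu_a,h_a,k}(\nu_a^\top t).$$
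From the second part compute the median-of-means estimates $\hat p(S)$ of $\mathbb P(X\in S)$ and $\hat\mu(S,a,b)$ of
$$\mu(S,a,b)=\mathbb E\big[1_S(X)\operatorname{sgn}(G_a-G_b)(X)\,(Y-G_a(X))\big].$$
Here the candidates $G_a,G_b$ are held fixed. With $\widehat P(S)=2\hat p(S)+256/m$ and $v^2=\sigma^2+4M^2$, define
$$R_t(a)=\max_{S\in\mathcal S_t,\,b}\Big[\frac{|\hat\mu(S,a,b)|}{\widehat P(S)}-\frac{16v}{(m\widehat P(S))^{1/2}}\Big]_++\max_{\eta\in\mathcal H,\,\eta\le h_a}|V_a(\eta)-V_a(h_a)|+s(h_a).$$
Let $\hat a$ minimize $R_t$. The local estimator $\widetilde F(t)$ is $V_{\hat a}(h_{\hat a})$, truncated to $[-M,M]$.

*Global selection.* Let $\nu\in\mathcal N$ and $\eta\in\mathcal H$, and let $\kappa\in[1,\ln n]$ be an integer. List the elements of $\mathcal H$ not exceeding $\eta$ as $h_j=2^{-j}\eta$, $0\le j\le J$. Put
$$l_j=\lceil2r+2\rceil(j+1),\qquad s_j=\sqrt{l_j/(nh_j)},\qquad I_j(x)=\{y:|y-G_{\nu,h_j,l_j}(x)|\le\kappa s_j\}.$$
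Starting from $0$, project successively onto $I_0(x),\dots,I_J(x)$, and call the result $Q_{\nu,\eta,\kappa}(x)$.

Let $\mathcal T$ consist of $0$ and the dyadic numbers in $[1/n,1]$. For $a=(\nu,\eta,\kappa,\tau)$ with $\tau\in\mathcal T$, let $H_a(x)$ be the projection of $Q_{\nu,\eta,\kappa}(x)$ onto $[\widetilde F(x)-\tau,\widetilde F(x)+\tau]$. All these functions take values in $[-M,M]$. With $\bar r=r\vee2$, set
$$\pi(0)=0,\qquad \pi(\tau)=(n^{-1}\ln^2n)^{1/\bar r}\,\tau^{1-2/\bar r}\quad(\tau>0),\qquad \pi_a=\pi(\tau_a).$$

Call $a$ and $b$ *separated* if $\|H_a-H_b\|_r>\pi_a+\pi_b$. For such a pair put
$$\psi_{ab}=1_T\,\frac{|H_a-H_b|^{r-1}\operatorname{sgn}(H_a-H_b)}{\|H_a-H_b\|_r^{r-1}}.$$
From the third part compute the median-of-means estimate $\hat\mu_{ab}$ of $\mu_{ab}=\mathbb E[\psi_{ab}(X)(Y-H_a(X))]$. The global estimator is $\widehat F=H_{\hat a}$, where $\hat a$ minimizes
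$$R(a)=\pi_a+\max_{b\text{ separated from }a}\big[|\hat\mu_{ab}|-\pi_b\big]_+ .$$
An empty maximum is zero.

#### 2.1.3. Local and global oracle inequalities

Assumptions 1–4 are in force.

**Theorem 1.** *There is a constant $C_1$ such that, for every $t\in T$,*
$$\mathbb P\{|\widetilde F(t)-F(t)|>C_1A(t)\}\le n^{-r}.$$
*Consequently $\mathcal R_{r,t}(\widetilde F,F)\le CA(t)$.*

**Theorem 2.** *We have*
$$\mathcal R_r(\widehat F,F)\le C\min_{\eta\in\mathcal H,\ \tau\in\mathcal T}\big\{\|A_\eta\|_r+\|(C_1A-\tau)_+\|_r+\pi(\tau)\big\}.$$

The choice $\eta=1/16$, $\tau=0$ gives the bound $C\|A\|_r$, which contains the global inequality of LS. Other choices remove the logarithm.

### 2.2. Adaptive estimation

**Assumption 5.** For some $\mathbf b>0$, $\int u^jK(u)\,du=0$ for $1\le j\le\lfloor\mathbf b\rfloor$.

**Definition.** Let $\beta,L>0$, $1\le p\le\infty$ and $q=\lfloor\beta\rfloor+1$. The class $\mathbb N_p(\beta,L)$ consists of the functions with
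$$|f|\le M,\qquad \|f\|_{L_p(\mathbb R)}\le L,\qquad \omega_q(f,u)_p\le Lu^\beta\quad(u>0),$$
where $\omega_q(f,\cdot)_p$ is the $q$th modulus of smoothness in $L_p(\mathbb R)$. If $\beta p>1$, we take the continuous version of $f$.

For integer $\beta$ and $p>1$, the Sobolev class $\mathbb W_p(\beta,L)$ is defined by $|f|\le M$ and $\|f\|_{L_p}+\|f^{(\beta)}\|_{L_p}\le L$.

Up to a change of $L$, and to the requirement that derivatives be continuous, the class used in LS is $\mathbb N_p(\beta,L)$ for noninteger $\beta$ and $\mathbb W_p(\beta,L)$ for integer $\beta$. Our lower bounds use only smooth functions, so they apply to that class. Suprema over a class of links below also range over $\theta\in\mathbb S^{d-1}$.

#### 2.2.1. Pointwise adaptive estimation

**Theorem 3.** *Under Assumptions 1–5, for $\beta\le\mathbf b$ and $t\in T$,*
$$\sup_{f\in\mathbb N_\infty(\beta,L)}\mathcal R_{r,t}(\widetilde F,F)\le C\delta_n^{\beta/(2\beta+1)}.$$

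Theorem 4 of LS gives a lower bound of this order for every $d\ge2$, in particular for Gaussian noise and uniform design. Thus $\widetilde F$ is optimally adaptive in every dimension.

#### 2.2.2. Adaptive estimation under the $L_r$ losses

Put $r_0=(2\beta+1)p$ and
$$\varphi_n=\begin{cases}
n^{-\beta/(2\beta+1)},& r<r_0,\\
\delta_n^{\beta/(2\beta+1)}(\ln n)^{1/r},& r=r_0,\\
\delta_n^{(\beta-1/p+1/r)/(2\beta-2/p+1)},& r>r_0,\ \beta p>1,\\
\delta_n^{\beta p/r},& r>r_0,\ \beta p\le1 .
\end{cases}$$

**Theorem 4.** *Under Assumptions 1–5, for all $0<\beta\le\mathbf b$, $1\le p\le\infty$ and $L>0$,*
$$\sup_{f\in\mathbb N_p(\beta,L)}\mathcal R_r(\widehat F,F)\le C\varphi_n .$$
*On $\mathbb W_p(\beta,L)$ the same bound holds with the factor $(\ln n)^{1/r}$ deleted.*

**Theorem 5.** *Let $X$ be uniform on $D$, and let $\varepsilon\sim N(0,\sigma^2)$ be independent of $X$. Every estimator has maximal risk at least $c\varphi_n$ on $\mathbb N_p(\beta,L)$, even if $\theta$ is known. On $\mathbb W_p(\beta,L)$ the same holds with the factor $(\ln n)^{1/r}$ deleted.*

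On the line $r=r_0$, LS conjectured the rate $\delta_n^{\beta/(2\beta+1)}$. For noninteger $\beta$, Theorem 5 shows that their upper bound was the sharp one.

## 3. Proofs

### 3.1. Auxiliary results

Write $\operatorname{av}_S\phi=|S|^{-1}\int_S\phi$ and $T'=[-3/4,3/4]^d$.

**Lemma 1.** *If $\xi_1,\dots,\xi_l$ are independent and $\mathbb E|\xi_j-\mu|\le\alpha$, then*
$$\mathbb P\{|\operatorname{med}_j\xi_j-\mu|>y\alpha\}\le(4/y)^{l/2},\qquad y\ge1 .$$
*In particular, the median-of-means estimate of $\mathbb EZ$ errs by more than $16(\mathbb EZ^2/m)^{1/2}$ with probability at most $2^{-k}$.*

*Proof.* At least $l/2$ of the variables must deviate by more than $y\alpha$. Apply Markov's inequality and sum over at most $2^l$ subsets. ∎

**Lemma 2.** *Let $x_J$ be obtained by projecting a real number successively onto compact intervals $I_0,\dots,I_J$. For every real $y$ and every $j$,*
$$|x_J-y|\le|I_j|+\max_{i\ge j}\operatorname{dist}(y,I_i).$$

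*Proof.* The successive points satisfy $|x_j-y|\le|I_j|+\operatorname{dist}(y,I_j)$ and $|x_i-y|\le|x_{i-1}-y|\vee\operatorname{dist}(y,I_i)$. ∎

**Lemma 3.** *For unit vectors $\nu,\nu'$ and $h\in\mathcal H$, there are a function $W=W_{\nu,\nu',h}$ and a dyadic $H\in[h,1/4]$ such that, for every bounded Borel $\phi$,*
$$\int W(x)\phi(\nu^\top x)\,dx=\int W(x)\phi(\nu'^\top x)\,dx=\int K_h\phi,\tag{3.1}$$
*and*
$$|W|\le C\big(h^{-1}1_{S(\nu,h)}+h^{-1}1_{S(\nu',h)}+H^{-1}1_{S(\nu,H)}\big).\tag{3.2}$$

*Proof.* Since $K$ is symmetric, we may assume $\nu^\top\nu'\ge0$. If $\nu=\nu'$, multiply $K_h(\nu^\top x)$ by the uniform density on the ball of radius $1/32$ in $\nu^\perp$.

Otherwise put $\alpha=|\nu-\nu'|\le\sqrt2$ and $\rho=|\nu+\nu'|/2\in[2^{-1/2},1]$. The vectors $e=(\nu+\nu')/(2\rho)$ and $e'=(\nu-\nu')/\alpha$ are orthonormal. Write $x=\xi e+\xi'e'+y$ with $y\perp e,e'$. Then
$$u:=\nu^\top x=\rho\xi+\alpha\xi'/2,\qquad u':=\nu'^\top x=\rho\xi-\alpha\xi'/2,\qquad dx=(\rho\alpha)^{-1}du\,du'\,dy .$$

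Partition $\mathbb R$ into intervals of length $\ell=\alpha/32$, and write $u\sim u'$ if the two points lie in the same interval. Let $\bar K(u)$ be the average of $K_h$ over the interval containing $u$. Let $\chi$ be the uniform density on $\{|y|\le1/32\}$, with $\chi=1$ if $d=2$. Define
$$W(x)=\frac{\rho\alpha}{\ell}\,1\{u\sim u'\}\,\big[K_h(u)+K_h(u')-\bar K(u)\big]\chi(y).$$
Integrating out $(u',y)$ leaves $K_h(u)$, and integrating out $(u,y)$ leaves $K_h(u')$. This proves (3.1).

On the support of $W$ we have $|\xi'|\le1/32$ and $|u|,|u'|\le h/2+\ell$. Hence $|\xi|\le(2+\sqrt2)/32$ and $|x|\le1/4$. Let $H$ be the least dyadic number with $H\ge h+\ell$. Then $\bar K$ vanishes outside $[-H,H]$, and
$$|\bar K|\le\|K\|_\infty/(h\vee\ell)\le4\|K\|_\infty/H .$$
Since $\rho\alpha/\ell\le32$ whatever the angle between $\nu$ and $\nu'$, (3.2) follows. ∎

In particular, for bounded Borel $\phi_1,\phi_2$,
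$$|K_h*\phi_1(\nu^\top t)-K_h*\phi_2(\nu'^\top t)|\le C\max_S\operatorname{av}_{t+S}|\phi_1(\nu^\top\cdot)-\phi_2(\nu'^\top\cdot)|,\tag{3.3}$$
where $S$ runs over the three slabs in (3.2).

Next set
$$B_h(z)=\Delta(h,z)+\frac1{6h}\int_{z-3h}^{z+3h}\Delta(h,u)\,du\le2\Delta^*(h,z).$$

**Lemma 4.** *There is a constant $c_1$ such that, if $|\nu-\theta|\le n^{-4}$, $h\in\mathcal H$, $1\le l\le n'$, $x\in T'$ and $y\ge1$, then*
$$\mathbb P\Big\{|G_{\nu,h,l}(x)-F(x)|>yc_1\Big(B_h(\theta^\top x)+\sqrt{l/(nh)}\Big)\Big\}\le(4/y)^{l/2}.$$

*Proof.* Let $N=\lfloor n'/l\rfloor\asymp n/l$. If $Nh<1$, the claim follows from the truncation. Otherwise, by Lemma 1, it suffices to show for one block that
$$\mathbb E|K_h*\mathcal Y(u)-f(z)|\le C\big(B_h(z)+(Nh)^{-1/2}\big),\qquad u=\nu^\top x,\quad z=\theta^\top x.\tag{3.4}$$

Put $f_h=K_h*f$ and $b=f-f_h$. The function $f_h$ is $(C/h)$-Lipschitz, and $|b|\le\Delta(h,\cdot)$. On $D$ the projections on $\nu$ and $\theta$ differ by at most $\sqrt d\,n^{-4}\le(h/2)\wedge N^{-1}$. Since $K_h*f_h=f_h-K_h*b$,
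$$|K_h*f_h(u)-f(z)|\le C\big(B_h(z)+(Nh)^{-1}\big).$$
It remains to bound $K_h*(\mathcal Y-f_h)(u)$, which involves only the window $|w-u|\le h/2$.

The ball of radius $1/4$ around $x$ lies in $D$. So the projections of the design points in $D$ have density at least $c$ on $[u-1/8,u+1/8]$, and a subinterval of length $\lambda$ contains none of them with probability at most $e^{-cN\lambda}$.

Let $i(w)$ be the index that defines $\mathcal Y(w)$. It fails to exist with probability at most $e^{-cNh}$, which contributes $C/(Nh)$. On the event that it exists, $X_{i(w)}$ has a density at $x'$ bounded by
$$CN e^{-cN(\nu^\top x'-w)}\,1\{x'\in D,\ 0\le\nu^\top x'-w\le h\},\tag{3.5}$$
and
$$\mathcal Y(w)-f_h(w)=[f_h(\theta^\top X_{i(w)})-f_h(w)]+b(\theta^\top X_{i(w)})+\varepsilon_{i(w)}.$$
By (3.5) and the Lipschitz bound, the first term contributes at most $C/(Nh)$. Integrating (3.5) in $w$ shows that the second contributes at most
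$$\frac Ch\int_D|b(\theta^\top x')|\,1\{|\nu^\top x'-u|\le3h/2\}\,dx'\le CB_h(z).$$

Given the design, the smoothed third term is centered, with variance at most $Ch^{-2}\iint1\{i(w)=i(w')\}\,dw\,dw'$. If $w<w'$ and $i(w)=i(w')$, then $[w,w')$ contains no projection. The expected variance is therefore at most
$$Ch^{-2}\iint e^{-cN|w-w'|}\,dw\,dw'\le C/(Nh),$$
where the integrals are over the window. This proves (3.4). ∎

### 3.2. Proof of Theorem 1

Put $z=\theta^\top t$. Let $h$ attain the minimum in $A(t)$, choose $\nu_0\in\mathcal N$ within $n^{-4}$ of $\theta$, and set $a=(\nu_0,h)$.

$1^0$. *The oracle candidate.* Let $\mathcal E\subset T'$ be the set of points where the event of Lemma 4 occurs for $G_a$ with $y=16$. Then $\mathbb E|\mathcal E|\le2^{d-k}$. Hence $|\mathcal E|\le n^{-2}$ outside an event of probability $n^22^{d-k}$.

Let $S=t+S(\nu,\eta)\subset T'$, where $\nu$ is any unit vector and $1/n\le\eta\le1/4$. If $U$ is uniform on $S$, then $\theta^\top U-z$ has an even log-concave density, by Prékopa's theorem. The same is true after adding an independent variable uniform on $[-3h,3h]$. Such densities are mixtures of uniform densities on centered intervals, so
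$$\operatorname{av}_SB_h(\theta^\top\cdot)\le2\Delta^*(h,z).$$
Consequently, when $|\mathcal E|\le n^{-2}$, all these slabs satisfy
$$\operatorname{av}_S|G_a-F|\le C\big(\Delta^*(h,z)+s(h)+n^{-1}\big)\le CA(t).\tag{3.6}$$
Apply (3.3) with the directions $\nu_0$ and $\theta$. Since $|K_\eta*f(z)-f(z)|\le\Delta(h,z)$ for dyadic $\eta\le h$, we obtain
$$|V_a(\eta)-F(t)|\le CA(t),\qquad\eta\in\mathcal H,\ \eta\le h.\tag{3.7}$$

$2^0$. *The test statistics.* Condition on the first part, and write $P(S)=\mathbb P(X\in S)$. The variable defining $\mu(S,b,b')$ has second moment at most $v^2P(S)$. Also
$$16\sqrt{P(S)/m}\le P(S)/2+128/m .$$
There are at most $n^{12d}$ triples $(S,b,b')$. By Lemma 1, outside an event of probability $2n^{12d}2^{-k}$, all of them satisfy
$$P(S)\le\widehat P(S)\le3P(S)+512/m,\qquad|\hat\mu(S,b,b')-\mu(S,b,b')|\le16v\big(\widehat P(S)/m\big)^{1/2}.\tag{3.8}$$
The two exceptional events have total probability at most $n^{-r}$. We work outside them.

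By (3.8), the first term of $R_t(a)$ is at most $(\bar g/\underline g)\max_S\operatorname{av}_S|G_a-F|$. Together with (3.6) and (3.7), this gives $R_t(a)\le CA(t)$. Hence $R_t(b)\le CA(t)$ for $b=\hat a$.

$3^0$. *Comparison of the two candidates.* Put $\eta=h_a\wedge h_b$, so that $s(\eta)\le CA(t)$. For $S\in\mathcal S_t$,
$$\int_S|G_a-G_b|\,g=-\mu(S,a,b)-\mu(S,b,a)\le\widehat P(S)\big(R_t(a)+R_t(b)\big)+64v\big(\widehat P(S)/m\big)^{1/2}.$$
Suppose that $S$ has width $\eta'\ge\eta$. If $m\eta'\ge1$, then $\widehat P(S)\le C|S|$, and therefore
$$\operatorname{av}_S|G_a-G_b|\le C\big(A(t)+(m\eta')^{-1/2}\big)\le CA(t).$$
If $m\eta'<1$, the same bound holds because $|G_a-G_b|\le2M$.

Now (3.3) gives $|V_a(\eta)-V_b(\eta)|\le CA(t)$. Using (3.7),
$$|V_b(h_b)-F(t)|\le R_t(b)+|V_b(\eta)-V_a(\eta)|+|V_a(\eta)-F(t)|\le CA(t).$$
The risk bound follows because $|\widetilde F-F|\le2M$ and $A(t)\ge n^{-1/2}$. ∎

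### 3.3. Proof of Theorem 2

Fix $\eta$ and $\tau$, take $\nu_0$ as above, and put $\kappa=\lceil16c_1\rceil$. For large $n$ we have $\kappa\le\ln n$. Let $Q=Q_{\nu_0,\eta,\kappa}$ and $a=(\nu_0,\eta,\kappa,\tau)$.

$1^0$. *The risk of $Q$.* Fix $x\in T$ and $j\le J$, and write $\Delta_j=\Delta^*(h_j,\theta^\top x)$. For $i\ge j$ put
$$\alpha_i=c_1(2\Delta_j+s_i),\qquad\zeta_i=\big(|G_{\nu_0,h_i,l_i}(x)-F(x)|-16\alpha_i\big)_+ .$$
Then $\operatorname{dist}(F(x),I_i(x))\le32c_1\Delta_j+\zeta_i$. By Lemma 4 and $l_i\ge2r+2$,
$$\mathbb E\zeta_i^r\le\alpha_i^r\int_{16}^\infty ry^{r-1}(4/y)^{l_i/2}\,dy\le C\alpha_i^r2^{-l_i}.$$
Since $\alpha_i\le2^i\alpha_j$, we have $\sum_{i\ge j}\mathbb E\zeta_i^r\le C\alpha_j^r$. Lemma 2 gives
$$\mathbb E|Q(x)-F(x)|^r\le C(\Delta_j+s_j)^r .$$
Minimize over $j$, noting that $l_j\asymp\ln(e\eta/h_j)$, and integrate over $T$. This yields $\mathbb E\|Q-F\|_r\le C\|A_\eta\|_r$.

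$2^0$. *Projection onto the band.* At every point,
$$|H_a-F|\le|Q-F|+(|\widetilde F-F|-\tau)_+ .$$
Theorem 1, together with Jensen's inequality and Fubini's theorem, gives
$$\mathbb E\|H_a-F\|_r\le C\|A_\eta\|_r+\|(C_1A-\tau)_+\|_r+2M/n.\tag{3.9}$$

$3^0$. *The cost of selection.* Condition on the first two parts. Let $b,b'$ be separated, and put $\bar\tau=\tau_b\vee\tau_{b'}$. Then $\bar\tau>0$, $|H_b-H_{b'}|\le2\bar\tau$ and $\|H_b-H_{b'}\|_r>\pi(\bar\tau)$. For $r\ge2$,
$$\|\psi_{bb'}\|_2\le\Big(\frac{2\bar\tau}{\pi(\bar\tau)}\Big)^{r/2-1}=2^{r/2-1}\pi(\bar\tau)\frac{\sqrt n}{\ln n}.$$
For $r<2$ we have $\|\psi_{bb'}\|_2\le1=\pi(\bar\tau)\sqrt n/\ln n$.

There are at most $n^{8d}$ pairs. By Lemma 1, with probability at least $1-1/n$ all separated pairs satisfy
$$|\hat\mu_{bb'}-\mu_{bb'}|\le16v\sqrt{\bar g/m}\,\|\psi_{bb'}\|_2\le C\pi(\bar\tau)/\sqrt{\ln n}\le\pi_b+\pi_{b'}.$$
On this event, Hölder's inequality gives $R(a)\le\bar g\|H_a-F\|_r+2\pi_a$.

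If $b=\hat a$ is separated from $a$, then
$$\underline g\|H_a-H_b\|_r\le\int\psi_{ab}(H_a-H_b)\,g=-\mu_{ab}-\mu_{ba}\le3\big(R(a)+R(b)\big)\le6R(a).$$
If it is not, then $\|H_a-H_b\|_r\le\pi_a+\pi_b\le2R(a)$. In both cases
$$\|\widehat F-F\|_r\le C\big(\|H_a-F\|_r+\pi(\tau)\big).$$
Combine this with (3.9). The terms of order $1/n$ are absorbed by $A_\eta\ge n^{-1/2}$. ∎

### 3.4. Proofs of Theorems 3 and 4

We use two standard facts; see DeVore and Lorentz (1993).

- If the moments of $K$ of orders $1,\dots,q-1$ vanish, then $\|K_\delta*f-f\|_{L_p}\le C\omega_q(f,\delta)_p$. This follows from Taylor's formula and the equivalence of $\omega_q$ with the $K$-functional.
- If $\beta p>1$, then $\mathbb N_p(\beta,L)\subset\mathbb N_\infty(\beta-1/p,CL)$.

Summing the first bound over dyadic $\delta\le h$ gives $\|\Delta(h,\cdot)\|_{L_p}\le Ch^\beta$. For $p=\infty$ this implies $A\le C\psi_n$, where $\psi_n=\delta_n^{\beta/(2\beta+1)}$. Theorem 3 now follows from Theorem 1.

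For $1\le p<\infty$, the weak-type maximal inequality gives
$$|\{t\in T:\Delta^*(h,\theta^\top t)>\lambda\}|\le C(h^\beta/\lambda)^p,\qquad\lambda>0.\tag{3.10}$$
If $p=\infty$, then (3.10) holds with any finite exponent. In that case we replace $p$ by a finite value for which $r_0>r$.

Taking $h\asymp\delta_n$ shows that $A\le C$. For $8\sqrt{\delta_n}\le\lambda\le C$, apply (3.10) with the least $h\in\mathcal H$ such that $s(h)\le\lambda/2$, so that $h\asymp\delta_n/\lambda^2$. We obtain
$$|\{t\in T:A(t)>\lambda\}|\le C\delta_n^{\beta p}\lambda^{-r_0}=C(\psi_n/\lambda)^{r_0}.\tag{3.11}$$
For all other $\lambda>0$ this bound is trivial.

$1^0$. *Case $r\ge r_0$.* We have $A\le C\Lambda$, where $\Lambda=1$ if $\beta p\le1$. If $\beta p>1$, the embedding allows $\Lambda=\delta_n^{\beta'/(2\beta'+1)}$ with $\beta'=\beta-1/p$. By (3.11),
$$\|A\|_r^r\le C\psi_n^r+C\delta_n^{\beta p}\int_{\psi_n}^{C\Lambda}\lambda^{r-r_0-1}\,d\lambda .$$
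For $r=r_0$ this is at most $C\psi_n^r\ln n$. For $r>r_0$ it is at most $C\delta_n^{\beta p}\Lambda^{r-r_0}=C\varphi_n^r$. Apply Theorem 2 with $\eta=1/16$ and $\tau=0$.

$2^0$. *Case $r<r_0$.* Choose $\eta\asymp n^{-1/(2\beta+1)}$, and put $h_j=2^{-j}\eta$ and
$$\lambda_j=\sqrt{\ln(e2^j)/(nh_j)}\asymp\varphi_n2^{j/2}\sqrt{j+1}.$$
By (3.10),
$$|\{A_\eta>2\lambda_j\}|\le C(h_j^\beta/\lambda_j)^p\le C2^{-jr_0/2}.$$
At the last level $J$ we have $\lambda_J\ge c$, so $A_\eta\le C\lambda_J$ everywhere. Therefore
$$\|A_\eta\|_r^r\le C\varphi_n^r\sum_{j\ge0}(j+1)^{r/2}2^{j(r-r_0)/2}\le C\varphi_n^r .$$

Take $\tau\asymp\varphi_n(\ln n)^{\beta p/(r_0-r)}$. Then (3.11) gives
$$\|(C_1A-\tau)_+\|_r^r\le C\delta_n^{\beta p}\tau^{r-r_0}\le C\varphi_n^r .$$
Finally, $\pi(\tau)/\varphi_n$ is at most $(n\varphi_n^2)^{-1/\bar r}$ times a power of $\ln n$. It tends to zero because $n\varphi_n^2=n^{1/(2\beta+1)}$. Theorem 2 gives the claim.

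$3^0$. *Sobolev classes.* Since $\mathbb W_p(\beta,L)\subset\mathbb N_p(\beta,CL)$, only the case $r=r_0$ remains. By Taylor's formula, $\Delta^*(h,z)\le Ch^\beta U(z)$, where $U$ is obtained by applying the Hardy–Littlewood maximal operator twice to $f^{(\beta)}$. As $p>1$, we have $\|U\|_{L_p}\le C$. Optimizing in $h$, and using $A\le C$ when the optimizer is below $1/n$, we get
$$A(t)\le C\big(\sqrt{\delta_n}+\psi_nU(\theta^\top t)^{1/(2\beta+1)}\big).$$
Hence $\|A\|_{r_0}\le C\psi_n$, and Theorem 2 applies. ∎

### 3.5. Proof of Theorem 5

Take $\theta=e_1$ and a nonzero smooth function $w$ supported in $(0,1)$.

$1^0$. *A general construction.* Let $\mathcal L$ be a set of $J$ dyadic widths. Give each $h\in\mathcal L$ its own subinterval of $[-1/2,1/2]$ of length $1/J$, a height $\lambda_h$, and an integer $N_h\ge4$ with $JN_hh\le1$. In that subinterval place $\lfloor1/(JN_hh)\rfloor$ disjoint blocks, each made of $N_h$ cells of length $h$.

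Independently in each block, choose one cell $[u_0,u_0+h]$ uniformly at random and put the bump $c_2\lambda_hw((\cdot-u_0)/h)$ on it. Let $f$ be the sum of all the bumps. The chosen cells of width $h$ have total length $\mu_h\asymp1/(JN_h)$. Suppose that
$$\lambda_h\le C,\qquad\lambda_h\mu_h^{1/p}\le Ch^\beta,\qquad nh\lambda_h^2\le C\ln N_h.\tag{3.12}$$
Then
$$\omega_q(f,u)_p\le Cc_2\sum_{h\in\mathcal L}\min\{1,(u/h)^q\}h^\beta\le Cc_2u^\beta,$$
and $\|f\|_{L_p}+\|f\|_\infty\le Cc_2$. Thus $f\in\mathbb N_p(\beta,L)$ if $c_2$ is small. If $J=1$ and $\beta$ is an integer, then also $f\in\mathbb W_p(\beta,L)$.

Given an estimator, decode each block $B$ by choosing the bump nearest to it in $L_r(B\times[-1/2,1/2]^{d-1})$. A wrong choice implies that this set contributes at least $c\lambda_h^rh$ to the $r$th power of the loss.

Condition on the other blocks. The Kullback–Leibler divergence from the model with no bump in $B$ is at most $Cc_2^2nh\lambda_h^2$, which is at most $\frac14\ln N_h$ for small $c_2$. By Fano's inequality, the choice is wrong with probability at least $1/4$.

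Let $Z$ be the sum of $\lambda_h^rh$ over the wrongly decoded blocks, and let $\bar Z=\sum_h\lambda_h^r\mu_h$. Then $Z\le\bar Z$ and $\mathbb EZ\ge\bar Z/4$, so $\mathbb EZ^{1/r}\ge\bar Z^{1/r}/4$. The maximal risk is therefore at least $c\bar Z^{1/r}$.

$2^0$. *Away from the critical line.* Take $J=1$ and the following parameters. Each row satisfies (3.12) and gives $\bar Z^{1/r}\asymp\varphi_n$.

| Case | Order of $h$ | $N_h$ | $\lambda_h$ |
|---|---|---|---|
| $r<r_0$ | $n^{-1/(2\beta+1)}$ | $4$ | $h^\beta$ |
| $r>r_0$, $\beta p>1$ | $\delta_n^{1/(2\beta-2/p+1)}$ | $1/h$ | $h^{\beta-1/p}$ |
| $r>r_0$, $\beta p\le1$ | $\delta_n$ | $\lfloor h^{-\beta p}\rfloor$ | $1$ |

$3^0$. *On the critical line.* Choose $1/(2\beta+1)<\gamma_1<\gamma_2<1$ so close to $1/(2\beta+1)$ that $p((2\beta+1)\gamma_2-1)/2<\gamma_1$. Let $\mathcal L$ contain all dyadic $h\in[n^{-\gamma_2},n^{-\gamma_1}]$, so that $J\asymp\ln n$. Put
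$$\lambda_h=s(h),\qquad N_h=\big\lceil J^{-1}(\lambda_h/h^\beta)^p\big\rceil .$$
The choice of $\gamma_1$ and $\gamma_2$ ensures that $\ln N_h\asymp\ln n$ and $JN_hh\le1$. Also $\mu_h\asymp(h^\beta/\lambda_h)^p$, so (3.12) holds. Since $r-p=2\beta p$,
$$\lambda_h^r\mu_h\asymp(\delta_n/h)^{\beta p}h^{\beta p}=\psi_n^r$$
at every level. Hence $\bar Z\asymp\psi_n^r\ln n$. For the Sobolev class, use just one of these widths with $J=1$, which gives $\bar Z\asymp\psi_n^r$. ∎

## 4. Known design density

When $g$ is known, the risk at a point can be bounded through the behavior of the link near that point alone.

**Theorem 6.** *Let Assumptions 1, 3 and 4 hold, and let $g\ge\underline g>0$ on $D$ be known. No upper bound on $g$ is required. There is an estimator $F^\circ$ such that, for all $t\in T$,*
$$\mathcal R_{r,t}(F^\circ,F)\le C\min_{h\in\mathcal H}\{\Delta(h,\theta^\top t)+s(h)\}.$$

*Proof.* Let $\zeta$ be a fixed smooth radial probability density, rescaled to the ball of radius $n^{-2}$, and let $\zeta_1$ be its one-dimensional marginal. For $\nu,\nu'\in\mathcal N$ and $h\in\mathcal H$, let $\widehat V(\nu,\nu',h)$ be the median-of-means estimate of $\mathbb EZ$, where
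$$Z=(W_{\nu,\nu',h}*\zeta)(X-t)\,Y/g(X).$$
By (3.2), $\mathbb EZ^2\le C/h$. With $z=\theta^\top t$,
$$\mathbb EZ=\int W_{\nu,\nu',h}(x)\,(f*\zeta_1)(z+\theta^\top x)\,dx .$$

The function $f*\zeta_1$ is $Cn^2$-Lipschitz. If $\nu$ or $\nu'$ is within $n^{-4}$ of $\theta$, we may therefore substitute that vector for $\theta$ in the integral at a cost $Cn^{-2}$. By (3.1) the integral then equals $K_h*f*\zeta_1(z)$, which differs from $K_h*f(z)$ by at most $Cn^{-2}/h\le C/n$.

Fix $\nu_0\in\mathcal N$ within $n^{-4}$ of $\theta$. By Lemma 1, there is a computable constant $\kappa_0$ such that, with probability at least $1-n^{-r}$, all the numbers $\widehat V(\nu_0,\nu,h)$ and $\widehat V(\nu,\nu_0,h)$ are within $\kappa_0s(h)$ of $K_h*f(z)$. The same is then true of
$$\widehat V_h=\min_{\nu}\max_{\nu'}\widehat V(\nu,\nu',h),$$
since it lies between $\min_\nu\widehat V(\nu,\nu_0,h)$ and $\max_{\nu'}\widehat V(\nu_0,\nu',h)$.

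Define $F^\circ(t)$ by projecting $0$ successively onto the intervals $[\widehat V_h-\kappa_0s(h),\widehat V_h+\kappa_0s(h)]$, in order of decreasing $h$, and truncating to $[-M,M]$. On the above event, the interval with index $h$ is within $\Delta(h,z)$ of $F(t)$. Lemma 2 completes the proof. ∎

### The maximal function cannot be dropped when $g$ is unknown

If $f$ is constant on $[-n^{-1/2},n^{-1/2}]$, the bound of Theorem 6 at $t=0$ is $O(n^{-1/4}\sqrt{\ln n})$.

**Theorem 7.** *Let $\varepsilon\sim N(0,\sigma^2)$ be independent of $X$, and let $\underline g<2^{-d}<\bar g$. For every estimator $\check F$ there are $g,\theta,f$ satisfying Assumptions 2 and 3, with $f$ constant on $[-n^{-1/2},n^{-1/2}]$, such that*
$$\mathbb E|\check F(0)-F(0)|\ge cn^{-1/8}.$$

*Proof.* Put $h=n^{-1/2}$ and $\delta=c_3n^{-1/8}$. Fix $\gamma\in(0,1)$ with $2^{-d}(1\pm\gamma)\in[\underline g,\bar g]$. Divide $\{h<|u|\le1\}$ into $N$ equal intervals, with $N$ even. Let $\xi$ equal $\xi_j$ and $-\xi_j$ on the two halves of the $j$th interval, where the $\xi_j$ are independent random signs. Let $\xi=0$ elsewhere. Consider two priors, with designs supported on $D$:
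$$\theta=e_1,\quad f=\gamma\delta1_{[-h,h]}+\delta\xi,\quad g(x)=2^{-d}\big(1-\gamma\xi(x_1)1\{|x_2|\le h\}\big);$$
$$\theta=e_2,\quad f=-\gamma\delta1_{[-h,h]}+\delta\xi,\quad g(x)=2^{-d}\big(1+\gamma\xi(x_2)1\{|x_1|\le h\}\big).$$
They give $F(0)=\gamma\delta$ and $F(0)=-\gamma\delta$, respectively.

Average the law of one observation over the signs. Under both priors $X$ becomes uniform on $D$. The two conditional laws of $Y$ compare as follows.

- If $|x_1|,|x_2|>h$, they coincide.
- If $|x_1|,|x_2|\le h$, their squared Hellinger distance is at most $C\delta^2$.
- Otherwise one is Gaussian, and the other is its convolution with the law of a centered variable $U$ satisfying $|U|\le2\delta$. Their $\chi^2$ divergence is $\mathbb Ee^{UU'/\sigma^2}-1\le C\delta^4$, where $U'$ is an independent copy of $U$.

The squared Hellinger distance between the averaged laws is thus at most $C(h^2\delta^2+h\delta^4)\le Cc_3^2/n$. For small $c_3$, their $n$-fold products are within $1/4$ in total variation.

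Under either prior, the mixture density of the sample equals the corresponding product density unless two observations have their index coordinate in the same one of the $N$ intervals. That event has probability $O(n^2/N)$. For large $N$, the two mixtures are therefore within $1/2$ in total variation. Le Cam's two-point inequality gives the result. ∎

### Removing the upper bound on $g$ and the knowledge of $M$

If $g$ is known, retain a point $X_i\in D$ with probability $\underline g/g(X_i)$, and otherwise move it outside $D$. The new design density equals $\underline g$ on $D$, and our procedures ignore points outside $D$. Hence Theorems 1–4 hold without an upper bound on $g$. Averaging the estimator over this randomization increases neither risk.

Suppose finally that $f$ is bounded and Hölder continuous with unknown constants, as in LS. This holds on $\mathbb N_p(\beta,L)$ when $\beta p>1$. Reserve a fourth part of the sample, divide $D$ into equal cubes $\mathcal C$ with side of order $n^{-1/(2d)}$, and set
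$$\widehat M=n\wedge\Big(2\sigma+1+\max_{\mathcal C}\operatorname{med}\{|Y_i|:X_i\in\mathcal C\}\Big),$$
where an empty median is zero.

By the Chebyshev and Chernoff inequalities, outside an event of probability $e^{-c\sqrt n}$ every cube contains observations, and more than half of them have $|\varepsilon_i|\le2\sigma$. For large $n$ the oscillation of $F$ on each cube is at most $1$. Hence
$$\sup_D|F|\le\widehat M\le M+4\sigma+1 .$$
The procedures use $M$ only as a bound for $|F|$ on $D$. Conditioning on the fourth part shows that all the risk upper bounds remain valid with $\widehat M$ in place of $M$, with $n_0$ now depending also on the Hölder constants.
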